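\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\X}{\mathcal X}
\newcommand{\sL}{\sqrt L}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal $L^p$ bounds for waves and multipliers on $ax+b$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the distinguished Laplacian on the $ax+b$ group $\R\ltimes\R^n$, let $1<p<\infty$ and $\sigma=|1/p-1/2|$. We show that the spectrally localized wave operator $\psi(\sL/\la)e^{it\sL}$ has $L^p$ operator norm comparable to
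$$(1+\la|t|)^\sigma+(1+\la\min(1,|t|))^{n\sigma}$$
for all $\la>0$ and all $t$. At the critical regularity, the norm of $(1+L)^{-n\sigma/2}e^{it\sL}$ is comparable to $(1+|t|)^\sigma$. This halves the growth exponent of M\"uller--Thiele and Wang--Yan. We also find the smoothness thresholds in the H\"ormander multiplier theorem on $L^p$: they are $1/2$ at low frequencies and $1/2+n\sigma$ at high frequencies. The critical Bochner--Riesz index is $n\sigma$, which differs from the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\R\ltimes\R^n$, $n\ge1$, be the $ax+b$ group, with product
$$(x,y)(x',y')=(x+x',y+e^xy').$$
All Lebesgue spaces on $G$ are taken with respect to the right Haar measure $dx\,dy$. The distinguished Laplacian is the self-adjoint operator
$$L=-\partial_x^2-e^{2x}\Delta_y,$$
and the Riemannian distance $R=R(x,y)$ from the identity is given by
\begin{equation}\label{R}
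\cosh R=\cosh x+\tfrac12|y|^2e^{-x}.
\end{equation}
Throughout, $1<p<\infty$ and $\sigma=|1/p-1/2|$. We fix a nonzero $\psi\in C_c^\infty(0,\infty)$, let $w(s)$ stand for either $e^{is}$ or $\cos s$, and consider
$$W^t_\la=\psi(\sL/\la)\,w(t\sL),\qquad \la>0,\ t\in\R .$$

M\"uller and Thiele \cite{MT} proved pointwise estimates for the kernels of these operators. For $\la,t\ge1$ their estimates give the $L^1$ bound $\la^{n/2}t$, and so the $L^p$ bound $\la^{n\sigma}t^{2\sigma}$ by interpolation. They deduced that
\begin{equation}\label{old}
\|(1+L)^{-\alpha/2}\cos(t\sL)\|_{p\to p}\lesssim(1+|t|)^{2\sigma}
\end{equation}
for $\alpha>n\sigma$. This was extended to Damek--Ricci spaces in \cite{MV}. Akylzhanov, Kuznetsova, Ruzhansky and Zhang \cite{AKRZ} showed that the linear growth on $L^1$ is sharp. Wang and Yan \cite{WY1} proved \eqref{old} at the endpoint $\alpha=n\sigma$, and later obtained weak type $(1,1)$ estimates \cite{WY2}. To our knowledge $2\sigma$ has remained the best exponent for $1<p<\infty$.

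Our main result, Theorem \ref{main}, determines the norm of $W^t_\la$ in the whole range of parameters:
$$\|W^t_\la\|_{p\to p}\sim(1+\la|t|)^\sigma+(1+\la\min(1,|t|))^{n\sigma}.$$
For $\la,t\ge1$ the product $\la^{n\sigma}t^{2\sigma}$ is thus replaced by the sum $\la^{n\sigma}+(\la t)^\sigma$. In Theorem \ref{sob} we sum over the frequencies without loss of regularity, and obtain
$$\|(1+L)^{-\alpha/2}w(t\sL)\|_{p\to p}\sim(1+|t|)^\sigma,\qquad\alpha\ge n\sigma .$$

The gain comes from Littlewood--Paley theory in $y$. Heuristically, a wave with $y$-frequency $\xi$ travels freely in $x$ until the potential $e^{2x}|\xi|^2$ reflects it. After time $t$, about $t$ dyadic ranges of $|\xi|$ have been moved to different places. Translating $t$ components of a function in $L^p(\ell^2)$ independently costs a factor $t^\sigma$. The orthogonality used here is lost at $p=1$.

The same effect improves the multiplier theorem. Fix $\beta\in C_c^\infty(\frac12,2)$ with $\sum_{l\in\Z}\beta(2^{-l}s)=1$ for $s>0$, let $H(s)$ be the $L^2$ Sobolev space of order $s$ on $\R$, and put
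$$\|F\|_{s_0,s_1}=\sup_{l\le0}\|\beta F(2^l\cdot)\|_{H(s_0)}+\sup_{l>0}\|\beta F(2^l\cdot)\|_{H(s_1)} .$$
Hebisch and Steger \cite[Theorem 2.4]{HS} proved that $F(\sL)$ is of weak type $(1,1)$, and that
\begin{equation}\label{mult}
\|F(\sL)\|_{p\to p}\lesssim\|F\|_{s_0,s_1},
\end{equation}
if $s_0>3/2$ and $s_1>\max(3/2,(n+1)/2)$. On homogeneous trees and on $ax+b$ hypergroups, the threshold $3/2$ is sharp for theorems which include the Hardy space bound at $p=1$ \cite{MSTV,MP}. For trees, Martini, Santagati, Tabacco and Vallarino \cite{MSTV} ask whether it can be lowered when only $1<p<\infty$ is required. We show that on $G$ it can. By Theorem \ref{hoer}, \eqref{mult} holds for
$$s_0>\tfrac12,\qquad s_1>\tfrac12+n\sigma,$$
and neither threshold can be lowered. It follows that the critical Bochner--Riesz index is $n\sigma$. We do not decide the two borderline cases, namely $s_1=\frac12+n\sigma$ and the Bochner--Riesz means of order exactly $n\sigma$.

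Section \ref{s2} gives a formula for the kernel of $F(\sL)$ after a Fourier transform in $y$. It rests on a wave kernel which can be found in \cite{ABO}. The Fourier transform in $y$ was used by Martini \cite{Ma} to treat the Riesz transforms on $G$. In Section \ref{s3} we integrate the pointwise bounds of \cite{MT} over cylinders. The main theorem is proved in Section \ref{s4}, and the Sobolev estimate in Section \ref{s5}. Sections \ref{s6} and \ref{s7} contain the multiplier theorem and the example which shows that it is sharp.

Implicit constants may depend on $n$, $p$, the smoothness exponents and fixed bump functions, but not on $t$ or $\la$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\ast_y$ for convolution in $y$ alone.

\section{An explicit kernel for functions of $L$}\label{s2}

Let $k_F$ be the right convolution kernel of $F(\sL)$, so that
\begin{equation}\label{conv}
F(\sL)f(x,y)=\iint e^{-nx'}k_F\big(x-x',e^{-x'}(y-y')\big)f(x',y')\,dx'dy'.
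\end{equation}
We recall some standard facts. The Plancherel formula (see \cite{CGHM} or \cite[Section 3]{AKRZ}) gives
\begin{equation}\label{planch}
\|k_F\|_2^2\sim\int_0^\infty|F(s)|^2s^2(1+s)^{n-2}\,ds .
\end{equation}
The operator $F(\sL)$ is its own transpose. Its norms on $L^p$ and $L^{p'}$ therefore agree, and are at least $\|F\|_\infty$. If $F$ is even and $\hat F$ is supported in $[-\rho,\rho]$, then $k_F$ is supported in $\{R\le\rho\}$, by finite propagation speed.

We call $F$ a \emph{Mikhlin function} if $(s\partial_s)^jF$ is bounded on $(0,\infty)$ for every $j$. By the theorem of Hebisch and Steger, $F(\sL)$ is then bounded on $L^p$, with a norm controlled by finitely many of these bounds.

The Fourier transform in $y$ turns $L$ into
$$L_\xi=-\partial_x^2+|\xi|^2e^{2x}.$$
Let $K_F(x,x',\xi)$ be the integral kernel of $F(\sqrt{L_\xi})$. Then $K_F(x,0,\cdot)$ is the Fourier transform of $k_F(x,\cdot)$. We always write $u=x-x'$, and for $v\ge|u|$ we set
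\begin{equation}\label{r}
r_v^2=2e^{x+x'}(\cosh v-\cosh u)=4e^{x+x'}\sinh\tfrac{v+u}2\,\sinh\tfrac{v-u}2 .
\end{equation}
Thus
\begin{equation}\label{logr}
\partial_v\log r_v=\tfrac14\big(\coth\tfrac{v+u}2+\coth\tfrac{v-u}2\big).
\end{equation}

\begin{lemma}\label{bessel}
Let $F(s)=\int_0^\infty h(v)\cos(vs)\,dv$, where $h,h'\in L^1(0,\infty)$. Then
\begin{equation}\label{K1}
K_F(x,x',\xi)=-\frac12\int_{|u|}^\infty h'(v)J_0(r_v|\xi|)\,dv .
\end{equation}
If $h$ has bounded support, then also
\begin{equation}\label{K2}
K_F(x,x',\xi)=\frac12h(|u|)+\frac12\int_{|u|}^\infty h(v)\,\partial_v\big[J_0(r_v|\xi|)\big]\,dv .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\sin(t\sqrt{L_\xi})/\sqrt{L_\xi}$ has the kernel $\frac12V\mathbf 1_{|u|<t}$, where $V=J_0(r_t|\xi|)$; compare \cite{ABO}. Put $A=e^{x+t}$, $B=e^{x-t}$ and
$$q=\tfrac14|\xi|^2r_t^2=\tfrac14|\xi|^2(A-e^{x'})(e^{x'}-B).$$
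Then $V=j(q)$, where $j$ is entire and $qj''+j'+j=0$. Since $\partial_x^2-\partial_t^2=4e^{2x}\partial_A\partial_B$, we obtain
$$(\partial_x^2-\partial_t^2)V=-|\xi|^2e^{2x}(qj''+j')=|\xi|^2e^{2x}V .$$
Moreover $V=1$ on the lines $x\pm t=x'$, so that $(\partial_t\mp\partial_x)V=0$ there. Hence, for $f\in C_c^\infty(\R)$, the function $\frac12\int_{x-t}^{x+t}Vf(x')\,dx'$ is annihilated by $\partial_t^2+L_\xi$. Its Cauchy data are $(0,f)$, and the claim follows by uniqueness.

Now $F(s)=-\int_0^\infty h'(v)s^{-1}\sin(vs)\,dv$. This gives \eqref{K1} when $h$ has bounded support, and in general by approximation in $W^{1,1}$. An integration by parts gives \eqref{K2}.
\end{proof}

With $\Psi(z)=zJ_1(z)$ we have
$$\partial_v[J_0(r_v|\xi|)]=-\Psi(r_v|\xi|)\,\partial_v\log r_v .$$
We shall also use that, for $z$ bounded away from $0$, both $J_0$ and $J_1$ have the form $\sum_\pm e^{\pm iz}a_\pm(z)$ with $|(z\partial_z)^ja_\pm|\lesssim z^{-1/2}$.

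Finally, let $q_\la\ge0$ be the convolution kernel of $e^{-L/\la^2}$. Taking $\xi=0$ shows that $\int q_\la(x,y)\,dy=(4\pi)^{-1/2}\la e^{-\la^2x^2/4}$. Therefore, for functions $b$ on $\R^n$,
\begin{equation}\label{heat}
\|q_\la\ast_yb\|_{L^p(G)}\lesssim\la^{1/p'}\|b\|_p .
\end{equation}

\section{Integration of the localized kernels over cylinders}\label{s3}

In this section $t\ge0$, $k$ is the convolution kernel of $W^t_\la$, and $\mu=\max(1,\la)$. We need the following estimates from \cite[Theorem 6.1, Proposition 6.3 and Section 7]{MT}. For every $N$,
\begin{equation}\label{mt1}
|k(x,y)|\lesssim\la^2\mu^{\frac n2-1}e^{-\frac n2(x+R)}\min(1,R)^{-n}(1+\la|R-t|)^{-N}.
\end{equation}
If $t\le2$ or $\la t\le1$, then
\begin{equation}\label{mt2}
\|k\|_1\lesssim(1+\la\min(1,t))^{n/2}.
\end{equation}
If $\la\min(1,t)$ is sufficiently large, then
\begin{equation}\label{mt3}
\|k\|_\infty\lesssim\la^{\frac n2+1}\min(1,t)^{-n/2}.
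\end{equation}
In \cite{MT} these are given for $w=\cos$ and $\psi$ supported in $[1,2]$. The general case follows from a partition of unity, a change of $\la$ by constant factors, and the identity
$$2\sin(s/\la)\sin(ts)=\cos((t-\la^{-1})s)-\cos((t+\la^{-1})s).$$

\begin{lemma}\label{cyl}
We have $|y|\le\sinh R$, $|y|\,|\nabla_yR|\le2$ and $|y|^2\lesssim e^{x+R}\min(1,R)^2$. For $\varphi\ge0$ and $Y>0$,
\begin{equation}\label{cylint}
\iint_{|y|\le Y}\varphi(R)\,dx\,dy\lesssim Y^n\int_0^\infty\varphi(R)\,dR .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{R}, $|y|^2e^{-x}\le2(\cosh R-1)$ and $|\nabla_yR|=|y|e^{-x}/\sinh R$. This gives the second and third inequalities. Next, \eqref{R} can be written as
$$\cosh R=\langle y\rangle\cosh(x-\log\langle y\rangle),$$
which gives the first. Changing variables from $x$ to $R$, we see that the left side of \eqref{cylint} equals
$$2\int_0^\infty\varphi(R)\int_{|y|\le\min(Y,\sinh R)}\Big(1-\frac{|y|^2}{\sinh^2R}\Big)^{-1/2}dy\,dR .$$
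The inner integral is $O(Y^n)$.
\end{proof}

\begin{lemma}\label{mass}
For $Y>0$ and $\ve\ge0$,
\begin{gather}
\iint_{Y\le|y|\le2Y,\ |R-t|\ge\ve}|k|\lesssim\mu^{n/2}(1+\la\ve)^{-1},\label{m1}\\
\iint_{|y|\ge Y}|\nabla_yk|\lesssim\mu^{\frac n2+1}Y^{-1}.\label{m2}
\end{gather}
If $t\ge2$ and $\la t\ge1$, then also
\begin{equation}\label{m3}
\iint_{|y|\le3}|k|+\iint_{R\ge2t}|k|\lesssim\mu^{n/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mt1} and Lemma \ref{cyl},
\begin{equation}\label{ky}
|k|\lesssim\la\mu^{n/2}|y|^{-n}(1+\la|R-t|)^{-N},
\end{equation}
and \eqref{m1} follows from \eqref{cylint}.

By Lemma \ref{bessel}, $K_F$ is a function of $(x,x',|\xi|)$ which does not depend on $n$. The dimension shift formula for radial Fourier transforms therefore gives $\nabla_yk=-2\pi y\,k^{(n+2)}$, where $k^{(n+2)}$ is the kernel of $W_\la^t$ on $\R\ltimes\R^{n+2}$, viewed as a function of $(x,|y|)$. So \eqref{ky} in dimension $n+2$ yields
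$$|\nabla_yk|\lesssim\la\mu^{\frac n2+1}|y|^{-n-1}(1+\la|R-t|)^{-N}.$$
Summing \eqref{cylint} over dyadic shells gives \eqref{m2}.

Let $t\ge2$ and $\la t\ge1$. Where $R\le1$, \eqref{mt1} gives $|k|\lesssim R^{-n}$, which is integrable. Where $R\ge1$ and $|y|\le3$, we use \eqref{mt1}, the inequality $x+R\ge0$, and \eqref{cylint}. Finally, on $\{R\ge1\}$ the image of the measure $e^{-n(x+R)/2}dx\,dy$ under $R$ is comparable to $R\,dR$, by \cite[Lemma 2.1]{MT}. Hence
$$\iint_{R\ge2t}|k|\lesssim\la^2\mu^{\frac n2-1}\int_{2t}^\infty(\la R)^{-3}R\,dR\lesssim\mu^{n/2}.\qedhere$$
\end{proof}

\section{The $L^p$ norm of the localized wave propagator}\label{s4}

\begin{theorem}\label{main}
Let $1<p<\infty$. For all $\la>0$ and $t\in\R$,
$$\|W^t_\la\|_{p\to p}\sim(1+\la|t|)^\sigma+(1+\la\min(1,|t|))^{n\sigma}.$$
\end{theorem}

By conjugation and duality we may assume that $t\ge0$ and $p\le2$. For the upper bound we replace $L^1(G)$ by
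$$\X=L^1(\R_x;H^1(\R^n_y)),$$
where $H^1(\R^n)$ is the Euclidean Hardy space. By \cite{FS} and \cite[Theorem 5.1.2]{BL}, the complex interpolation space $[L^2(G),\X]_{2\sigma}$ is $L^p(G)$.

If $t\le2$ or $\la t\le1$, the upper bound follows by interpolating \eqref{mt2} with the trivial $L^2$ bound. In the remaining case it follows in the same way from the next proposition. Its proof uses an exceptional set, as in \cite{SSS}.

\begin{proposition}\label{hardy}
If $t\ge2$ and $\la t\ge1$, then
$$\|W^t_\la\|_{\X\to L^1}\lesssim(\la t)^{1/2}+\mu^{n/2},\qquad\mu=\max(1,\la).$$
\end{proposition}

\begin{proof}
By \eqref{conv} and the invariance of atoms under dilations and translations, it suffices to estimate $\|k\ast_ya\|_{L^1(G)}$ when $a$ is supported in $\{|y|\le\rho\}$, $|a|\le\rho^{-n}$ and $\int a=0$.

On the region $|y|\ge4\mu\rho$ we use the cancellation of $a$. By \eqref{m2}, this region contributes at most
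$$C\rho\iint_{|y|\ge3\mu\rho}|\nabla_yk|\lesssim\mu^{n/2}.$$
The regions $2\rho\le|y|\le2$ and $|x|\ge2t$ contribute $O(\mu^{n/2})$ by \eqref{m3}, since $R\ge|x|$. What is left is covered by
$$E_0=\{|x|\le2t,\ |y|\le2\rho\}$$
and by the shells $\Omega_j=\{2^j\rho\le|y|\le2^{j+1}\rho\}$ with $2\le2^j\le4\mu$ and $2^j\rho\ge1$. For these $j$ put
$$E_j=\{(x,y)\in\Omega_j:\ |R-t|\le5\cdot2^{-j}\}.$$

If $(x,y)\in\Omega_j$ and $|y'|\le\rho$, Lemma \ref{cyl} gives $|R(x,y-y')-R(x,y)|\le4\cdot2^{-j}$. Hence, by \eqref{m1},
$$\sum_j\iint_{\Omega_j\setminus E_j}|k\ast_ya|\lesssim\mu^{n/2}\sum_{2\le2^j\le4\mu}(1+\la2^{-j})^{-1}\lesssim\mu^{n/2}.$$

It remains to integrate over $E=E_0\cup\bigcup_jE_j$. By \eqref{cylint}, $|E_j|\lesssim\rho^n2^{j(n-1)}$ for $j\ge1$. If such an $E_j$ is nonempty, then $1\le2^j\rho\le\sinh(t+3)$, and this holds for only $O(t)$ values of $j$. Treating $n=1$ and $n\ge2$ separately, we find
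$$|E|\lesssim\rho^n(t+\mu^{n-1}).$$
Moreover $k\ast_ya=W^t_\la e^{L/\la^2}(q_\la\ast_ya)$, and $W^t_\la e^{L/\la^2}$ is uniformly bounded on $L^2$. So \eqref{heat} gives $\|k\ast_ya\|_2\lesssim\la^{1/2}\rho^{-n/2}$. By the Cauchy--Schwarz inequality,
$$\iint_E|k\ast_ya|\lesssim\la^{1/2}(t+\mu^{n-1})^{1/2}\lesssim(\la t)^{1/2}+\mu^{n/2}.\qedhere$$
\end{proof}

We turn to the lower bound. Put $A=\|W^t_\la\|_{p\to p}$ and
$$F(s)=\psi(s/\la)e^{-s^2/\la^2}w(ts),$$
so that $k_F=W^t_\la q_\la$. The estimates of Section \ref{s3} apply to $k_F$. We have $\int|F|^2\sim\la$ uniformly in $t$; for $w=\cos$ this follows from continuity in $\la t$ and the Riemann--Lebesgue lemma. In particular $A\gtrsim1$. The next two lemmas therefore complete the proof of Theorem \ref{main}.

\begin{lemma}
Let $\tau=\min(1,t)$. If $\la\tau$ is sufficiently large, then $A\gtrsim(\la\tau)^{n\sigma}$.
\end{lemma}

\begin{proof}
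By \eqref{planch}, both $\|q_\la\|_2$ and $\|k_F\|_2$ are comparable to $\la^{(n+1)/2}$. Since $\|q_\la\|_1=1$, we get $\|q_\la\|_p\lesssim\la^{(n+1)/p'}$. H\"older's inequality and \eqref{mt3} give
$$A\la^{(n+1)/p'}\gtrsim\|k_F\|_p\ge\|k_F\|_2^{2/p}\|k_F\|_\infty^{-2\sigma}\gtrsim\la^{(n+1)/p-(n+2)\sigma}\tau^{n\sigma},$$
which is the claim.
\end{proof}

\begin{lemma}
If $t$ and $\la t$ are sufficiently large, then $A\gtrsim(\la t)^\sigma$.
\end{lemma}

\begin{proof}
We begin with a randomization argument in the manner of Cl\'ement and Pr\"uss \cite{CP}. By \eqref{heat},
$$\|k_F\ast_yb\|_p\lesssim A\la^{1/p'}\|b\|_p.$$
Take $b(y)=a(\ve y)\sum_{j=1}^N\pm e^{i\xi_j\cdot y}$, with a fixed nonzero $a\in C_c^\infty(\R^n)$ and independent random signs. Then
$$(k_F\ast_yb)(x,y/\ve)=\sum_j\pm e^{i\xi_j\cdot y/\ve}\int k_F(x,y')e^{-i\xi_j\cdot y'}a(y-\ve y')\,dy'.$$
As $\ve\to0$, the integrals tend to $a(y)K_F(x,0,\xi_j)$ for almost every $x$. Khinchine's inequality and Fatou's lemma give
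$$\int\Big(\frac1N\sum_{j=1}^N|K_F(x,0,\xi_j)|^2\Big)^{p/2}dx\lesssim(A\la^{1/p'})^p.$$
Write $K(x,\om)=K_F(x,0,\xi)$ for $|\xi|=\om$, and let $I=[\la e^{-t},\la]$. Using Riemann sums and Fatou's lemma once more, we obtain
\begin{equation}\label{rb}
\int\Big(\frac1t\int_I|K(x,\om)|^2\frac{d\om}\om\Big)^{p/2}dx\lesssim(A\la^{1/p'})^p .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_I|K(x,\om)|^2\frac{d\om}\om\gtrsim\la\qquad\text{for }|x|\le t/4 .
\end{equation}
Together with \eqref{rb}, this gives $A\gtrsim t^{1/p}(\la/t)^{1/2}\la^{-1/p'}=(\la t)^\sigma$.

To prove \eqref{claim}, write $F$ as in Lemma \ref{bessel}. Then $\|h\|_2^2\sim\la$ and
$$|h(v)|+\la^{-1}|h'(v)|\lesssim\la(1+\la|v-t|)^{-N}.$$
With a smooth cutoff at scale $t$ we split $h=h_1+h_2$, where $h_1$ is supported in $[\frac34t,\frac54t]$ and
$$\|h_1\|_2^2\sim\la,\quad\|h_1\|_1\lesssim1,\quad\|h_1'\|_1\lesssim\la,\quad\|h_2'\|_1\lesssim\la(\la t)^{-2}.$$
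Let $K=K_1+K_2$ be the corresponding splitting. By \eqref{K1}, $|K_2|\lesssim\la(\la t)^{-2}$, so that
$$\int_I|K_2|^2\frac{d\om}\om\lesssim\la(\la t)^{-3}.$$

For $|x|\le t/4$ and $v$ in the support of $h_1$ we have $e^{t/4}\lesssim r_v\lesssim e^{3t/4}$ and $\partial_v\log r_v\sim1$. By \eqref{K2},
$$K_1(x,\om)=-\frac\om2\int_0^\infty h_1(v(r))J_1(r\om)\,dr,$$
where $v(r)$ is the inverse of $v\mapsto r_v$. Plancherel's theorem for the Hankel transform gives
$$\int_0^\infty|K_1|^2\frac{d\om}\om=\frac14\int_0^\infty|h_1(v(r))|^2\frac{dr}r\sim\la .$$
Finally, \eqref{K2} gives $|K_1|\lesssim(e^{3t/4}\om)^{1/2}$, and \eqref{K1} gives $|K_1|\lesssim\la(e^{t/4}\om)^{-1/2}$. So the complement of $I$ contributes only $O(\la e^{-t/4})$ to this integral, and \eqref{claim} follows.
\end{proof}

\section{Growth of solutions at the critical Sobolev regularity}\label{s5}

\begin{theorem}\label{sob}
Let $1<p<\infty$. If $\alpha\ge n\sigma$, then
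$$\|(1+L)^{-\alpha/2}w(t\sL)\|_{p\to p}\sim(1+|t|)^\sigma\qquad\text{for all }t\in\R .$$
If $\alpha<n\sigma$ and $t\ne0$, the operator is unbounded on $L^p(G)$.
\end{theorem}

The necessity of $\alpha\ge n\sigma$ is known \cite{WY1}. Both it and the lower bound follow from Theorem \ref{main}, since
$$\|\psi(\sL/\la)(1+L)^{\alpha/2}\|_{p\to p}\lesssim\la^\alpha\qquad(\la\ge1).$$
For the upper bound we may assume that $t>0$, $p<2$ and $\alpha=n\sigma$.

Let $l_0$ be the least nonnegative integer with $2^{-l_0}\le t/4$. Given $g\in C_c^\infty(-\frac12,\frac12)$ with $\int g=0$, and $l_1\ge l_0$, we consider the analytic family
$$U^z=\sum_{l=l_0}^{l_1}2^{-lz}\int g(v)\cos\big((t+2^{-l}v)\sL\big)\,dv .$$
All bounds below are uniform in $l_1$ and $\im z$. Since $\sum_l|\hat g(2^{-l}s)|\lesssim1$, the operators $U^z$ are uniformly bounded on $L^2$ for $\re z=0$.

\begin{proposition}\label{U}
$\|U^{n\sigma}\|_{p\to p}\lesssim(1+t)^\sigma$.
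\end{proposition}

\begin{proof}[Proof of Theorem \ref{sob}, assuming Proposition \ref{U}]
Choose an even $g_0\in C_c^\infty(-\frac12,\frac12)$ such that $\hat g_0\ge0$ on $\R$ and $\hat g_0>0$ on $[-2,2]$. We apply the proposition to $g=g_0'$ and to $g=-g_0''$, and let $l_1\to\infty$. This shows that $m_1(\sL)\sin(t\sL)$ and $m_2(\sL)\cos(t\sL)$ have norm $O((1+t)^\sigma)$, where
$$m_j(s)=\sum_{l\ge l_0}2^{-l\alpha}(2^{-l}s)^j\hat g_0(2^{-l}s).$$
For $s\ge2^{l_0}$ we have $m_j(s)\sim s^{-\alpha}$ and $|(s\partial_s)^im_j|\lesssim s^{-\alpha}$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$$(1-\chi(2^{-l_0}s))\langle s\rangle^{-\alpha}/m_j(s)$$
is a Mikhlin function, uniformly in $t$. This settles the high frequencies.

It remains to treat $\chi(2^{-l_0}s)w(ts)$. For $t\le4$ this is a Mikhlin function, uniformly in $t$, because $2^{l_0}t\le8$. For $t>4$ we have $l_0=0$. The multiplier is then the sum of a Mikhlin function supported where $s\lesssim1/t$, and of pieces as in Theorem \ref{main} with dyadic $\la$, $1/t\lesssim\la\le1$. The norms of these pieces add up to at most $C\sum_\la(\la t)^\sigma\lesssim t^\sigma$.
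\end{proof}

To prove Proposition \ref{U}, we cut $G$ into slabs. Choose $\theta\in C_c^\infty(-1,1)$ such that the functions $\theta_a(x)=\theta(x-a)$, $a\in\Z$, sum to $1$, and put
$$U^z_{ba}=\theta_bU^z\theta_a .$$
Let $K^z(x,x',\xi)$ be the kernel of $U^z$ in the sense of Section \ref{s2}. Its $l$-th term is given by Lemma \ref{bessel} with $h(v)=2^{-lz}2^lg(2^l(v-t))$.

\begin{lemma}\label{slab}
If $1<p<2$ and $\re z=n\sigma$, then $\|U^z_{ba}\|_{p\to p}\lesssim1$, uniformly in $a$, $b$ and $t$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{\mathcal M}$ be the norm of Fourier multipliers on $H^1(\R^n)$. It is invariant under dilations, and it is finite on Mikhlin functions of $|\xi|$. By the theorem of Miyachi \cite{Mi} and Peral \cite{Pe},
\begin{equation}\label{miy}
\|e^{\pm i|\xi|}B(|\xi|)\|_{\mathcal M}\lesssim1
\end{equation}
if $B(\om)$ is supported where $\om\gtrsim1$ and $|(\om\partial_\om)^jB|\lesssim\om^{-(n-1)/2}$ for all $j$. For $n=1$ this is a statement about translations and the Hilbert transform.

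Put $\delta=t-|u|$. We shall show that
\begin{equation}\label{Mnorm}
\|K^z(x,x',\cdot)\|_{\mathcal M}\lesssim1+|\delta|^{-1/2}\qquad\text{for }\re z=n/2 .
\end{equation}
The right side is uniformly integrable in $x$ over intervals of length $2$. Hence $\|U^z_{ba}\|_{\X\to L^1}\lesssim1$ for $\re z=n/2$, and the lemma follows by analytic interpolation \cite{CJ}.

The terms of $K^z$ with $\delta\le-2^{-l}$ vanish. Consider next a term with $|\delta|<\ve:=2^{-l}$. In \eqref{K1} substitute $\cosh v=\cosh u+\ve\rho^2\sinh t$. Then $r_v=c\rho$ with $c$ independent of $\rho$, and the term becomes
$$-2^{-lz}\ve^{-1}\int_0^\infty\Phi(\rho^2)J_0(c\rho|\xi|)\rho\,d\rho,\qquad\Phi(\rho^2)=g'\Big(\frac{v-t}\ve\Big)\frac{\sinh t}{\sinh v}.$$
Here $|v-t|\le\ve\le\min(1,t/4)$ and $dv/d(\rho^2)=\ve\sinh t/\sinh v$. Thus $\Phi$ is supported in a fixed interval and has uniformly bounded derivatives. The integral is the Fourier transform of a radial bump function on $\R^2$, evaluated at radius $c|\xi|$, and so it is a Mikhlin function of $|\xi|$. These terms therefore contribute at most
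$$C\sum_{l\ge0,\ 2^{-l}>|\delta|}2^{l(1-n/2)}\lesssim|\delta|^{-1/2}.$$

Finally, consider the terms with $2^{-l}\le\delta$. Put
$$D=\min(1,\delta),\qquad\ve_l=2^{-l}/D\le1,\qquad\om=r_t|\xi|.$$
By \eqref{K2} their sum is
$$-\frac1{2D}\sum_l2^{-lz}\int g(v)\kappa_l(v)\Psi(\om\rho_l(v))\,dv,$$
where $\rho_l(v)=r_{t+2^{-l}v}/r_t$ and $\kappa_l=\ve_l^{-1}(\log\rho_l)'$. By \eqref{logr}, on $[-\frac12,\frac12]$ the functions $\kappa_l$ are comparable to $1$ and have uniformly bounded derivatives. Consequently $\rho_l\sim1$ and $\rho_l=1+\ve_l\phi_l$, where $\phi_l'\sim1$ and the $\phi_l$ are bounded in $C^\infty$.

Write $\Psi(\om)=\Psi_0(\om)+\sum_\pm e^{\pm i\om}A_\pm(\om)$, where $\Psi_0$ is smooth and vanishes for $\om\ge2$, and the $A_\pm$ are symbols of order $1/2$ which vanish for $\om\le1$. The contribution of $\Psi_0$ is $D^{n/2-1}$ times a Mikhlin function. The contribution of $A_\pm$ is $e^{\pm i\om}B_\pm(\om)$, where
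$$B_\pm(\om)=-\frac1{2D}\sum_l2^{-lz}\int g(v)\kappa_l(v)e^{\pm i\ve_l\om\phi_l(v)}A_\pm(\om\rho_l(v))\,dv .$$
This is supported where $\om\gtrsim1$. Integrating by parts in $v$, we get
$$|(\om\partial_\om)^jB_\pm|\lesssim D^{-1}\om^{1/2}\sum_l(D\ve_l)^{n/2}(1+\ve_l\om)^{-n}\lesssim D^{\frac n2-1}\om^{-\frac{n-1}2}.$$
Since $D^{n/2-1}\le1+\delta^{-1/2}$, the estimate \eqref{Mnorm} now follows from \eqref{miy}.
\end{proof}

Adding the bounds of Lemma \ref{slab} would cost a factor $t$. To do better, we show that the pieces live on different cones in frequency space. Let $\eta$ be the variable dual to $x$. Choose a real $\gamma\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\gamma(\cdot-m)^2=1$, and let $\Gamma_m$ be the Euclidean Fourier multiplier on $\R^{1+n}$ with symbol
$$\gamma\big(\log(\langle\eta\rangle/|\xi|)-m\big).$$
By the Marcinkiewicz multiplier theorem, the sums $\sum\pm\Gamma_m$ are uniformly bounded on $L^p$ and on $L^{p'}$. Khinchine's inequality, duality and Minkowski's inequality then give, for $p\le2$,
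\begin{equation}\label{LP}
\Big\|\sum_m\Gamma_mf_m\Big\|_p^p\lesssim\sum_m\|f_m\|_p^p,\qquad\sum_m\|\Gamma_mf\|_p^2\lesssim\|f\|_p^2 .
\end{equation}

\begin{lemma}\label{cone}
Let $1<p<2$, $|a-b|\le t-6$ and $m=m(a,b)=\lfloor(a+b+t)/2\rfloor$. There is $\ve=\ve(p)>0$ such that
$$\|\Gamma_{m+\nu'}U^{n\sigma}_{ba}\Gamma_{m+\nu}\|_{p\to p}\lesssim e^{-\ve(|\nu|+|\nu'|)},\qquad\nu,\nu'\in\Z .$$
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{L2cone}
\|U^z_{ba}\Gamma_{m+\nu}\|_{2\to2}\lesssim e^{-|\nu|}\qquad\text{for }\re z=0 .
\end{equation}
Indeed, transposition gives the same bound with $\Gamma_{m+\nu}$ on the left. Analytic interpolation with Lemma \ref{slab}, applied to some exponent in $(1,p)$, then gives the assertion. In proving \eqref{L2cone} we may assume that $|\nu|$ is large.

Fix $\xi$ and put $\om=e^m|\xi|$. Suppose that $|x'-a|\le1$, $|x-b|\le1$ and $|v-t|\le\frac12$. Then $v-|u|\ge3$. By \eqref{r} we have $r_v|\xi|=\om\rho(v,x,x')$, where $\rho\sim1$, $\partial_{x'}\rho\sim1$, and all derivatives of $\rho$ are uniformly bounded. Let
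$$I(x,\eta)=\theta_b(x)\int K^z(x,x',\xi)\theta_a(x')e^{i\eta x'}dx'.$$
By \eqref{K2} and $\int g=0$,
$$|I(x,\eta)|\lesssim\sup_{|v-t|\le1/2}\Big|\theta_b(x)\int\partial_v^2[J_0(\om\rho)]\,\theta_a(x')e^{i\eta x'}dx'\Big| .$$
For fixed $\xi$, the operator in \eqref{L2cone} has Hilbert--Schmidt norm at most a constant times the $L^2$ norm of $I$ on the set where $\langle\eta\rangle\sim e^\nu\om$.

If $\om\le1$, then $\om^{-2}(J_0(\om\rho)-1)$ is bounded in $C^\infty$, so that $|I|\lesssim\om^2\langle\eta\rangle^{-3}$. The set is empty unless $\nu>0$, and in that case the $L^2$ norm is $O(\om^2(e^\nu\om)^{-2})=O(e^{-2\nu})$.

If $\om\ge1$, then on this set $|\eta|/\om$ is either very large or very small, and $\om+|\eta|\gtrsim e^{|\nu|}$. The phases $\pm\om\rho+\eta x'$ therefore have $x'$-derivative comparable to $\om+|\eta|$ in modulus. Integration by parts gives $|I|\lesssim(\om+|\eta|)^{-3}$, and \eqref{L2cone} follows.
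\end{proof}

\begin{proof}[Proof of Proposition \ref{U}]
We drop the superscript $n\sigma$. We have $U_{ba}=0$ if $|a-b|>t+3$. The pairs with $t-6<|a-b|\le t+3$ lie on a bounded number of diagonals. By Lemma \ref{slab} and the bounded overlap of the slabs, they contribute an operator of norm $O(1)$.

Let $\sum'$ denote summation subject to $|a-b|\le t-6$, and put $f_a=f\mathbf 1_{|x-a|\le1}$. By bounded overlap again, we have to estimate
$$S=\Big(\sum_b\Big\|{\sum_a}'U_{ba}f_a\Big\|_p^p\Big)^{1/p}.$$
We insert $\sum_\nu\Gamma_{m(a,b)+\nu}^2=\mathrm{Id}$ on both sides of $U_{ba}$. If one of $a,b$ is fixed, $m(a,b)$ takes each value at most twice. The first inequality in \eqref{LP} and Lemma \ref{cone} thus give
$$S\lesssim\sum_{\nu,\nu'}e^{-\ve(|\nu|+|\nu'|)}\Big(\sum_a{\sum_b}'\|\Gamma_{m(a,b)+\nu}f_a\|_p^p\Big)^{1/p}.$$
The sum in $b$ has $O(t)$ terms. By H\"older's inequality and the second inequality in \eqref{LP}, it is $O(t^{1-p/2}\|f_a\|_p^p)$. Since $1-p/2=p\sigma$, we conclude that $S\lesssim t^\sigma\|f\|_p$.
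\end{proof}

Write $\|f\|_{L^p_\alpha}=\|(1+L)^{\alpha/2}f\|_p$. Combining Theorem \ref{sob} with the sharp estimate for $\sin(t\sL)/\sL$ in \cite[Theorem 1.1]{WY1}, which is the second term below, we obtain the following.

\begin{corollary}
Let $1<p<\infty$. The solution of $\partial_t^2U+LU=0$ with $U(0)=f_0$ and $\partial_tU(0)=f_1$ satisfies
$$\|U(t)\|_p\lesssim(1+|t|)^\sigma\|f_0\|_{L^p_{n\sigma}}+(1+|t|)\|f_1\|_{L^p_{n\sigma-1}} .$$
None of the four exponents on the right can be lowered.
\end{corollary}

\section{Spectral multipliers on $L^p$}\label{s6}

\begin{theorem}\label{hoer}
Let $1<p<\infty$. If $s_0>\frac12$ and $s_1>\frac12+n\sigma$, then
$$\|F(\sL)\|_{p\to p}\lesssim\|F\|_{s_0,s_1}.$$
Conversely, this inequality implies that $s_0>\frac12$ and $s_1\ge\frac12+n\sigma$.
\end{theorem}

We prove the inequality here and the converse in Section \ref{s7}. We may assume that $p>2$ and $\|F\|_{s_0,s_1}\le1$. Let $\tilde\beta\in C_c^\infty(0,\infty)$ be equal to $1$ on $[\frac12,2]$, and put
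\begin{gather*}
F_l=\beta(2^{-l}\cdot)F,\qquad P_l=\tilde\beta(2^{-l}\sL),\\
Q_j=\beta(2^{-j}|D_y|),\qquad\tilde Q_j=\tilde\beta(2^{-j}|D_y|).
\end{gather*}
The operators $Q_j$ and $\tilde Q_j$ commute with functions of $L$. The sums $\sum\pm P_l$ and $\sum\pm\tilde Q_j$ are uniformly bounded on $L^p$ and on $L^{p'}$. Hence the square function inequality and its dual hold for each of the families $(P_l)$ and $(P_l\tilde Q_j)$.

Let $M$ be the maximal operator over products of intervals in $x$ and balls in $y$. We use the classical duality argument of \cite[Chapter IV]{St}. Suppose that the operators $T_j$ satisfy
\begin{equation}\label{weight}
\int|T_jf|^2V\lesssim B^2\int|f|^2MV\qquad\text{for all }V\ge0 .
\end{equation}
Since $M$ is bounded on $L^{(p/2)'}$, it follows that
\begin{equation}\label{sq}
\Big\|\Big(\sum|T_jf_j|^2\Big)^{1/2}\Big\|_p\lesssim B\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p .
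\end{equation}

\begin{lemma}\label{low}
For $l\le0$ and $j\in\Z$, the operators $F_l(\sL)Q_j$ satisfy \eqref{weight} with $B=1$.
\end{lemma}

\begin{proof}
Put $\la=2^l$, and write $F_l$ as in Lemma \ref{bessel}. Let
$$h^\sharp=\sum_{i\le n+3}|h^{(i)}|,\qquad\Theta(v)=h^\sharp(v)^2(1+\la v)^{2s_0}.$$
Since $F_l$ is supported where $s\le2\la\le2$, Plancherel's theorem and the Sobolev embedding give
\begin{equation}\label{Theta}
\int_0^\infty\Theta+\sup\Theta\lesssim\la .
\end{equation}
Let $K=K_{F_l}$ and $\om=|\xi|$, and let
$$v(r)=\arcosh\big(\cosh u+\tfrac12r^2e^{-x-x'}\big)$$
be the inverse of $v\mapsto r_v$. We claim that, for $i\le n+1$,
\begin{equation}\label{der}
|(\om\partial_\om)^iK|\lesssim h^\sharp(|u|)+\int_0^\infty h^\sharp(v(z/\om))\frac{dz}{(1+z)^2}.
\end{equation}
If $h$ has bounded support, \eqref{K2} reads
$$K=\frac12h(|u|)-\frac12\int_0^\infty h(v(z/\om))J_1(z)\,dz .$$
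All derivatives $(r\partial_r)^iv(r)$ with $i\ge1$ are uniformly bounded, because $(c-1)^i|\arcosh^{(i)}(c)|\lesssim1$ for $c>1$. So \eqref{der} follows by differentiating under the integral sign and integrating by parts twice in the region $z\ge1$. For general $h$ we apply this to smooth truncations of $h$ and to their differences, and pass to the limit using \eqref{K1}.

Now fix $x$ and $r$, and regard $v(r)$ as a function of $x'$. Then $\cosh v=c\cosh(x'-x_0)$ for some $x_0\in\R$ and $c\ge1$. Thus $v$ is monotone on each side of $x_0$, and $|\partial_{x'}v|\ge\tanh|x'-x_0|$. Since $v\ge|u|$, \eqref{Theta} gives
$$\int h^\sharp(v(r))^2(1+\la|u|)^{2s_0}dx'\le\int\Theta(v(r))\,dx'\lesssim\la,$$
uniformly in $x$ and in $r\ge0$. By \eqref{der} and Minkowski's inequality, the function
$$\kappa(x,x')=\sum_{i\le n+1}\int_{2^{j-1}}^{2^{j+1}}|(\om\partial_\om)^iK|\frac{d\om}\om$$
therefore satisfies $\int\kappa^2(1+\la|u|)^{2s_0}dx'\lesssim\la$.

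The integral kernel of $F_l(\sL)Q_j$ is $O(\kappa(x,x')\Phi_j(y-y'))$, where $\Phi_j(y)=2^{jn}(1+2^j|y|)^{-n-1}$. By the Cauchy--Schwarz inequality,
$$|F_l(\sL)Q_jf(x,y)|^2\lesssim\iint\frac{\la\,\Phi_j(y-y')}{(1+\la|x-x'|)^{2s_0}}|f(x',y')|^2dx'dy'.$$
As $2s_0>1$, this implies \eqref{weight}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{hoer}]
We have
$$\sum_{l\le0}F_l(\sL)=\sum_{l\le0}\sum_{j\in\Z}P_l\tilde Q_j\,[F_l(\sL)Q_j]\,P_l\tilde Q_j .$$
This is bounded on $L^p$, by Lemma \ref{low}, \eqref{sq} and the square function inequalities.

For $l>0$ put $G_l(s)=F_l(2^l|s|)$. A smooth even dyadic partition of unity on the Fourier side gives $G_l=\sum_{i\ge0}G_{l,i}$, where $\hat G_{l,i}$ is supported in $[-2^i,2^i]$ and
$$\|\hat G_{l,i}\|_1\lesssim2^{i(\frac12-s_1)},\qquad\int|G_{l,i}(s)|^2(1+|s|)^nds\lesssim2^{-2is_1}.$$
The weight in the second estimate is harmless: $G_l$ is supported in $[-2,2]$, so that $|G_{l,i}(s)|\lesssim(2^i|s|)^{-N}$ for $|s|\ge4$. With $T_{l,i}=G_{l,i}(2^{-l}\sL)$ we have
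$$\sum_{l>0}F_l(\sL)=\sum_{i\ge0}\sum_{l>0}P_lT_{l,i}P_l .$$

For $l<i$ we use Fourier inversion and Theorem \ref{main}:
$$\|T_{l,i}P_l\|_{p\to p}\lesssim\int|\hat G_{l,i}(v)|(1+|v|)^{n\sigma}dv\lesssim2^{i(\frac12+n\sigma-s_1)}.$$
This is summable over $0<l<i$.

For $l\ge i$, the convolution kernel of $T_{l,i}$ is supported where $R\le\rho:=2^{i-l}\le1$. By \eqref{planch}, the square of its $L^2$ norm is $O(2^{l(n+1)-2is_1})$. Hence \eqref{conv} and the Cauchy--Schwarz inequality give
$$|T_{l,i}f(x,y)|^2\lesssim\frac{2^{i(n+1-2s_1)}}{e^{nx}\rho^{n+1}}\iint_{|x'-x|\le\rho,\ |y'-y|\le Ce^x\rho}|f|^2 .$$
So \eqref{weight} holds with $B=2^{i((n+1)/2-s_1)}$. Therefore $\sum_{l\ge\max(i,1)}P_lT_{l,i}P_l$ has norm $O(2^{i((n+1)/2-s_1)})$ on $L^{p_1}$ for every $p_1\in(2,\infty)$. On $L^2$ its norm is $O(2^{i(1/2-s_1)})$. Interpolating, with $p_1$ large, we obtain the $L^p$ bound $2^{i(1/2+n\sigma+\ve-s_1)}$ for any $\ve>0$. This is summable in $i$ when $\ve$ is small.
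\end{proof}

\section{Sharpness of the multiplier theorem and Bochner--Riesz means}\label{s7}

Reflection at the potential multiplies a wave of frequency $\la$ by a phase $|\xi|^{-2i\la}$. A sufficiently narrow spectral window detects this factor.

\begin{proposition}\label{example}
Let $g\in C_c^\infty(3,5)$ be equal to $1$ on $[\frac72,\frac92]$. For large $\la$ put $T=(\log\la)^2$ and
$$h(v)=T^{-1}g(v/T)e^{i\la v},\qquad F(s)=\int_0^\infty h(v)\cos(vs)\,dv .$$
Then $\|F(\sL)\|_{p\to p}\gtrsim\la^{n\sigma}$.
\end{proposition}

\begin{proof}
We may assume that $p\le2$. Let $x,x'\in I=[-2.1\,T,-1.9\,T]$ and $\frac12\le|\xi|\le2$. For $v$ in the support of $h$, put $z=e^{(x+x'+v)/2}|\xi|$, so that $z\lesssim e^{0.6T}$. By \eqref{r} and \eqref{logr},
$$r_v|\xi|=z(1+O(e^{-2.8T})),\qquad\partial_v\log r_v=\tfrac12+O(e^{-2.8T}).$$
Since $|\Psi(z)|+|z\Psi'(z)|\lesssim(1+z)^{3/2}$, formula \eqref{K2} gives
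$$K_F(x,x',\xi)=-\tfrac12H(-x-x'-2\log|\xi|)+O(e^{-T}),$$
where $H(\zeta)=\int_0^\infty h(\zeta+2\log z)J_1(z)\,dz$.

On the line $\im s=\frac12$ we have the absolutely convergent integral \cite[\S13.24]{Wa}
$$\int_0^\infty z^{2is}J_1(z)\,dz=S(s):=4^{is}\frac{\Gamma(1+is)}{\Gamma(1-is)} .$$
The function $S$ is holomorphic and bounded for $0\le\im s\le\frac12$. We insert the Fourier inversion formula for $h$, taken along $\im s=\frac12$, and then move the contour back to $\R$. This gives
$$H(\zeta)=\frac1{2\pi}\int_\R\hat g(T(s-\la))S(s)e^{is\zeta}ds .$$
On $\R$ we have $|S|=1$ and $|S'(s)|\lesssim\log(2+|s|)$. Hence $H=S(\la)h+O(T^{-2}\log\la)$. It follows that, uniformly in the above range,
\begin{equation}\label{scat}
K_F(x,x',\xi)=-\frac{S(\la)}{2T}e^{-i\la(x+x')}|\xi|^{-2i\la}(1+o(1))\quad\text{as }\la\to\infty .
\end{equation}

Define $a$ and $b$ by $\hat a(\xi)=\beta(|\xi|)$ and $\hat b(\xi)=\overline{\beta(|\xi|)}\,|\xi|^{2i\la}$, and put
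$$f_1=\mathbf 1_I(x)e^{i\la x}a(y),\qquad f_2=\mathbf 1_I(x)e^{i\la x}b(y).$$
By \eqref{scat}, $|\int_Gf_2\,F(\sL)f_1|\gtrsim T$. The Hessian of $\log|\xi|$ is nondegenerate, so stationary phase gives $\|b\|_\infty\lesssim\la^{-n/2}$. As $\|b\|_2\sim1$, we get $\|b\|_{p'}\lesssim\la^{-n\sigma}$. Thus $\|f_1\|_p\|f_2\|_{p'}\lesssim T\la^{-n\sigma}$, and the proposition follows.
\end{proof}

For $s\ge0$ this multiplier satisfies
\begin{equation}\label{Fder}
|F^{(j)}(s)|\lesssim T^j(1+T|s-\la|)^{-N}.
\end{equation}

\begin{proof}[Proof of the converse in Theorem \ref{hoer}]
The $L^p$ operator norm dominates the supremum of the multiplier. Since $H(s)$ embeds locally in $L^\infty$ only for $s>\frac12$, we must have $s_0,s_1>\frac12$. By \eqref{Fder}, the multiplier of Proposition \ref{example} then satisfies $\|F\|_{s_0,s_1}\lesssim(\la T)^{s_1-1/2}$. Hence $\la^{n\sigma}\lesssim(\la T)^{s_1-1/2}$, and letting $\la\to\infty$ gives $s_1\ge\frac12+n\sigma$.
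\end{proof}

\begin{corollary}
Let $1<p<\infty$ and $\delta\ge0$. The Bochner--Riesz means $(1-L/\la^2)_+^\delta$, $\la>0$, are uniformly bounded on $L^p(G)$ if $\delta>n\sigma$. They are not uniformly bounded if $\delta<n\sigma$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{hoer}, because $(1-s^2)_+^\delta$ lies in every Sobolev space of order less than $\delta+\frac12$.

Suppose now that the means are uniformly bounded, and let $F$ be as in Proposition \ref{example}. By \eqref{Fder}, $F(s)(1-\tilde\beta(s/\la))$ is a Mikhlin function, uniformly in $\la$. Moreover $F(s)\tilde\beta(s/\la)=\Phi(s^2/\la^2)$, where $\Phi$ is supported in a fixed compact interval and $\|\Phi^{(j)}\|_1\lesssim(\la T)^{j-1}$ for $j=0,1,\dots$. The Weyl derivative $\Phi^{(\delta+1)}$ vanishes to the right of this interval, and by interpolation its $L^1$ norm is $O((\la T)^\delta)$. The subordination formula
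$$\Phi(L/\la^2)=c_\delta\int_0^\infty\Phi^{(\delta+1)}(\rho)\rho^\delta\Big(1-\frac L{\rho\la^2}\Big)_+^\delta d\rho$$
and Proposition \ref{example} now give $\la^{n\sigma}\lesssim(\la T)^\delta$. Hence $\delta\ge n\sigma$.
\end{proof}

For $p\ne2$, the index $n\sigma$ is strictly larger than the index $\max((n+1)\sigma-\frac12,0)$ of the Bochner--Riesz conjecture on $\R^{n+1}$. The analogue of that conjecture for $L$ is therefore false in every dimension.

\end{document}
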